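# Sharp degree bounds and Betti numbers for canonical rings of wild stacky curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobin and Zureick-Brown bound the degrees of the generators and relations of the log canonical ring of a wild stacky curve by $3e$ and $6e$, where $e$ is the largest denominator in the canonical divisor. We prove the bounds $\max(3,e)$ and $2\max(3,e)$ for every wild stacky curve outside an explicit family in characteristics $2$ and $3$. On that family the true values are $e+1$ and $2e+2$, which gives counterexamples to the second assertion of their theorem. Our bounds extend to all syzygies. They follow from a closed formula for all generator degrees and graded Betti numbers in terms of those of a non-stacky log curve. As an application, we bound the generators and relations of the ring of even weight modular forms for every level structure, without inverting $6$.

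## 1. Introduction

### Setting

Let $(\mathcal X,\Delta)$ be a log stacky curve over a field $k$, as in [VZB, KZB]. In particular, $\Delta$ is an effective divisor disjoint from the stacky points. The log canonical ring
$$R=\bigoplus_{d\ge0}H^0(\mathcal X,\Omega(\Delta)^{\otimes d})$$
commutes with field extension. We therefore take $k$ algebraically closed and compute all invariants there.

Let $X$ be the coarse curve, $g$ its genus and $K$ a canonical divisor. At a stacky point $P$, the stabilizer $G$ acts faithfully on a ring $k[[z]]$ with invariants $k[[\tau]]=\widehat{\mathcal O}_{X,P}$. With $G_j$ the lower ramification groups, put
$$c_P=\frac{\operatorname{ord}_z(d\tau/dz)}{|G|}=\frac1{|G|}\sum_{j\ge0}(|G_j|-1).$$
The pluridifferential $f\,(d\tau)^d$ is regular on $\mathcal X$ at $P$ exactly when $\operatorname{ord}_\tau f+dc_P\ge0$. Hence
$$R=\bigoplus_{d\ge0}H^0\big(X,\lfloor d(K+B)\rfloor\big),\qquad B=\Delta+\sum_P c_PP. \tag{1}$$
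A tame point has $c_P=1-1/|G|$, and a wild point has $c_P\ge1$.

Let $e$ be the largest denominator of a coefficient of $B$, and let $n=\deg\lfloor B\rfloor$. This is $c+\delta$ in the notation of [KZB]. Thus $n\ge1$ exactly when $\mathcal X$ is wild or $\Delta\ne0$.

### Previous results

For tame curves, Voight and Zureick-Brown [VZB] proved that $R$ has generators in degrees $\le3e$ and relations in degrees $\le6e$. For $g+\deg\Delta\ge2$ they obtained $\max(3,e)$ and $2\max(3,e)$.

The best general result for wild curves is that of Kobin and Zureick-Brown [KZB, Theorem 1.1]. It asserts the bounds $3e$ and $6e$ in general, and the bounds $\max(3,e)$ and $2\max(3,e)$ when $g+n\ge2$.

O'Dorney [OD] and Cerchia–Franklin–O'Dorney [CFO] give degree bounds for $\mathbb Q$-divisors in genus $0$ and $1$, and explicit presentations for divisors with small support. Landesman–Ruhm–Zhang [LRZ] treat tame spin canonical rings. Higher syzygies have been studied for rational surface singularities by Wahl [Wa], and for integral multiples of a point by Banks–Cobb–Sayrafi [BCS].

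### Sharp bounds

An *algebra* will mean a finitely generated commutative graded $k$-algebra $A=k\oplus\mathfrak m_A$, with $\mathfrak m_A$ in positive degrees. Let $S$ be the polynomial ring on a minimal set of homogeneous generators, and put $\beta_{i,j}(A)=\dim\operatorname{Tor}^S_i(A,k)_j$.

Call $A$ **$M$-bounded** if it is generated in degrees $\le M$ and $\beta_{i,j}(A)=0$ for all $j>(i+1)M$. For $i=1$, this says that the minimal relations have degree $\le2M$.

Call $(\mathcal X,\Delta)$ **exceptional** if all of the following hold:

- $\Delta=0$ and there is exactly one wild point $P_0$;
- $e\ge3$ and $c_{P_0}=1+1/e$;
- $g\ge1$, or there are at least two tame stacky points.

**Theorem A.** *Suppose that $\mathcal X$ is wild or $\Delta\neq0$.*

1. *If $(\mathcal X,\Delta)$ is not exceptional, then $R$ is $\max(3,e)$-bounded. If $n\ge2$, then $R$ is $\max(2,e)$-bounded.*
2. *If $(\mathcal X,\Delta)$ is exceptional, then $R$ is $(e+1)$-bounded. It has exactly one minimal generator of degree $e+1$ and exactly one minimal relation of degree $2e+2$.*
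3. *Exceptional curves exist in characteristic $p$ precisely for*
$$(p,e)\in\{(2,3),(2,6),(3,3),(3,4),(3,6)\}.$$
*Each of these pairs occurs over every coarse curve of characteristic $p$.*
4. *If $e\ge3$ and $\deg(K+B)>0$, then $R$ has a minimal generator of degree $e$. If moreover $n\ge2$ and exactly $\mu$ coefficients of $B$ have denominator $e$, then $\beta_{i,(i+1)e}(R)=i\binom{\mu}{i+1}$ for all $i\ge1$.*

So in characteristic $\ge5$, every wild curve satisfies the bounds $\max(3,e)$ and $2\max(3,e)$, with no condition on $g+n$. Part 4 shows that the bounds are attained at every step of the resolution.

The exceptional curves with $g\ge1$ contradict the second assertion of [KZB, Theorem 1.1]. The smallest case can be checked by hand. Take an elliptic curve in characteristic $3$ with one $\mathbb Z/3$-point $P$ of ramification jump $1$. Then $c_P=4/3$, $e=3$ and $g+n=2$. Elements of $R_1,R_2,R_3$ have poles of order at most $0,2,4$ respectively. Products therefore cannot span $R_4=H^0(X,5P)$. The section ring of $\frac43P$ is among those computed in [CFO].

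### The exact formula

Write $[a]=1+st^a$. If the minimal generators of $A$ have degrees $a_1,\dots,a_q$, define
$$w_A=\sum_i t^{a_i},\qquad \Lambda_A=\prod_i[a_i],\qquad \Phi_A=\frac{1-\sum_{i\ge1,\,j}\beta_{i,j}(A)\,s^{i+1}t^j}{\Lambda_A}.$$
The pair $(w_A,\Phi_A)$ determines all generator degrees and all graded Betti numbers.

The *degree* $|v|$ of $v=(d,j)\in\mathbb Z^2$ is $d$. Let $\sigma$ be a two-dimensional rational cone on which the degree is positive away from $0$. The indecomposable elements of $\sigma\cap\mathbb Z^2$, ordered by slope, form the Hirzebruch–Jung chain $v_0,\dots,v_l$ [CLS, §10.2]. Its ends are the primitive vectors on the boundary rays, consecutive vectors form a basis of $\mathbb Z^2$, and
$$v_{i-1}+v_{i+1}=m_iv_i\quad\text{with integers } m_i\ge2\qquad(0<i<l). \tag{2}$$
With $d_i=|v_i|$, put
$$w_\sigma=\sum_{i=1}^l t^{d_i},\qquad \Theta_\sigma=\sum_{i=1}^l\frac{st^{d_i}}{[d_{i-1}][d_i]}.$$

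For rational $0<\alpha<1$, let $w_\alpha,\Theta_\alpha$ be these quantities for the cone $0\le j\le\alpha d$. For $\alpha=0$, set both equal to zero.

When $\alpha>0$, we have $v_0=(1,0)$ and $v_1=(h,1)$, where $h=\lceil1/\alpha\rceil$. By (2), $1=d_0<d_1<\dots<d_l$, and $d_l$ is the denominator of $\alpha$. The $d_i$ are the denominators of the best lower approximations to $\alpha$, as in [OD]. Put
$$\varepsilon_\alpha=\frac{st^h}{[1][h]}-\frac{st^h+st^{h+1}}{[2][h]}.$$

Now let $B$ be any effective $\mathbb Q$-divisor on $X$ with $n=\deg\lfloor B\rfloor\ge1$. If $(g,n)=(0,1)$, assume that its nonzero coefficients are at least $1/2$; this is automatic for stacky curves. Define $R$ by (1), and let $\alpha_P$ be the fractional part of the coefficient of $P$ in $B$. Put
$$L=K+\lfloor B\rfloor,\qquad R^\circ=\bigoplus_{d\ge0} H^0(X,dL).$$

If $n=1$, write $\lfloor B\rfloor=P_0$ and $\alpha_0=\alpha_{P_0}$, and let $r$ be the number of other points in the support of $B$. Put $h=\lceil 1/\alpha_0\rceil$ if $\alpha_0>0$. Set $\eta=1$ in the following two cases, and $\eta=0$ otherwise:

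- $n=1$, $g\ge1$ and $0<\alpha_0<1/2$;
- $n=1$, $g=0$ and $\alpha_0>0$.

Terms multiplied by $\eta=0$ are omitted.

**Theorem B.**

1. *If $(g,n)\ne(0,1)$, then*
$$w_R=w_{R^\circ}+\sum_Pw_{\alpha_P}+\eta\,t^{h+1},\qquad \Phi_R=\Phi_{R^\circ}-\sum_P\Theta_{\alpha_P}+\eta\,\varepsilon_{\alpha_0}.$$
*The ring $R^\circ$ is $2$-bounded if $n\ge2$, and $3$-bounded if $n=1$.*
2. *If $(g,n)=(0,1)$ and $r\ge2$, the same formulas hold with $w_{R^\circ}$ and $\Phi_{R^\circ}$ replaced by*
$$(r-2)t^3-t^2\qquad\text{and}\qquad \frac1{[2]}+\frac{r\,st^2}{[1][2]}-(r-2)\frac{st^2+st^3}{[2]^2}.$$
3. *If $(g,n)=(0,1)$ and $r\le1$, write $B=(1+\alpha_0)P_0+\alpha_1P_1$, allowing $\alpha_1=0$. Then $R=k[\sigma\cap\mathbb Z^2]$, where*
$$\sigma=\{(d,j):d\ge0,\ (1-\alpha_1)d\le j\le\alpha_0d\}.$$
*If $\alpha_0+\alpha_1\le1$, this is $k$ or a polynomial ring in one variable of degree $e$. Otherwise $w_R=t^{d_0}+w_\sigma$ and $\Phi_R=1/[d_0]-\Theta_\sigma$.*

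The only input that is not numerical is the Betti table of the non-stacky ring $R^\circ$, which in general depends on the moduli of the curve. We do not treat $n=0$, the case of tame curves with $\Delta=0$. There the bounds $3e$ and $6e$ of [VZB] are attained by the signature $(0;2,3,7;0)$.

Section 6 gives the application to modular forms, Theorem C.

### Method

We cut $R$ by one element of degree $1$ or $2$. The quotient is a fibre product over $k$, with one factor for each stacky point. Each such factor is a hyperplane section of a monoid algebra of minimal multiplicity.

Rings that become fibre products modulo a regular sequence are studied in [NT], and resolutions of fibre products in [Ge]. Passing from a linear resolution of the tangent cone to a resolution of the ring is an idea of Wahl [Wa]. The monoids in Section 3 are variants of those in [OD, CFO].

## 2. Two algebraic lemmas

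The *fibre product* of algebras $A^{(1)},\dots,A^{(q)}$ is $k\oplus\bigoplus_i\mathfrak m_{A^{(i)}}$, where products between different summands $\mathfrak m_{A^{(i)}}$ are zero. Let $\mathcal P_M\subset\mathbb Z[t][[s]]$ be the subring of series involving only monomials $s^it^j$ with $j\le Mi$.

**Lemma 1.**

(a) *If $x\in\mathfrak m_A\setminus\mathfrak m_A^2$ is a homogeneous nonzerodivisor of degree $\nu$, then $A$ and $A/x$ have the same Betti numbers. Moreover $w_A=t^\nu+w_{A/x}$ and $\Phi_A=\Phi_{A/x}/[\nu]$.*

(b) *Both $w_A$ and $1-\Phi_A$ are additive under fibre products.*

(c) *An algebra generated in degrees $\le M$ is $M$-bounded if and only if $\Phi_A\in\mathcal P_M$. Fibre products of $M$-bounded algebras are $M$-bounded.*

(d) *In (a), if $\nu\le M$ and $A/x$ vanishes in degrees $>M$, then $A$ is $M$-bounded.*

*Proof.* (a) Take $x$ as a variable of $S$, and reduce a minimal resolution of $A$ modulo $x$.

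(b) Let $V$ be the span of the variables of $S$. For $i\ge1$, the map $\operatorname{Tor}_i^S(A,k)\to\operatorname{Tor}^S_i(k,k)=\bigwedge^iV$ is zero. Indeed, the constant term of a Koszul cycle is killed by the injective map $\bigwedge^iV\to\bigwedge^{i-1}V\otimes\mathfrak m_A/\mathfrak m_A^2$.

Put $F_A=\sum\dim\operatorname{Tor}^S_i(\mathfrak m_A,k)_j\,s^it^j$. The long exact sequence of $0\to\mathfrak m_A\to A\to k\to0$ now gives
$$sF_A=\Lambda_A-1+\sum_{i\ge1,\,j}\beta_{i,j}s^{i+1}t^j,\qquad\text{so}\qquad 1-\Phi_A=\frac{sF_A}{\Lambda_A}.$$
In a fibre product, the minimal generators are those of the factors. The variables of one factor annihilate the maximal ideals of the others. Hence $F_A=\sum_iF_{A^{(i)}}\Lambda_A/\Lambda_{A^{(i)}}$, which proves (b).

(c) The polynomial $\Lambda_A$ is a unit of $\mathcal P_M$. This gives the first claim, and the second follows from (b).

(d) The algebra $A/x$ is generated in degrees $\le M$, and the $i$th term of its Koszul complex vanishes in degrees $>iM+M$. ∎

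We use the following theorem of Sally [Sa]. *If a Cohen–Macaulay local ring has dimension $d$, multiplicity $m$ and embedding dimension $m+d-1$, then its associated graded ring is Cohen–Macaulay.*

Write $\langle a,b\rangle=\mathbb Na+\mathbb Nb$, with $0\in\mathbb N$. Write $\chi^v$ for the monomial corresponding to $v$ in a monoid algebra.

**Lemma 2.** *Let $\Gamma\subset\mathbb Z^2$ be a monoid whose nonzero elements have positive degree, and suppose that $T=k[\Gamma]$ is Cohen–Macaulay. Suppose that*
$$\Gamma=\mathbb N\gamma\ \sqcup\ \bigsqcup_{i=1}^m\big(y_i+\langle a_i,b_i\rangle\big),\qquad m\ge1,$$
*where $a_i,b_i$ are linearly independent members of $Y=\{\gamma,y_1,\dots,y_m\}$. Suppose also that some superadditive function $\lambda:\Gamma\to\mathbb R$ satisfies*
$$\lfloor\lambda(u\gamma)\rfloor=u,\qquad\lfloor\lambda(y_i+ua_i+u'b_i)\rfloor=1+u+u'\qquad(u,u'\in\mathbb N).$$
*Then the $\chi^y$ with $y\in Y$ minimally generate $T$, and*
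$$\Phi_T=\frac1{[\,|\gamma|\,]}-\sum_{i=1}^m\frac{st^{|y_i|}}{[\,|a_i|\,]\,[\,|b_i|\,]}.$$

*Proof.* Every nonzero element of $\Gamma$ has $\lambda\ge1$. So an expression of $v$ as a sum of nonzero elements has at most $\lfloor\lambda(v)\rfloor$ terms. The given decomposition attains this number. Thus $Y$ is the set of indecomposable elements.

It also follows that $\operatorname{gr}T=\bigoplus_q\mathfrak m_T^q/\mathfrak m_T^{q+1}$ has bigraded Hilbert series
$$\operatorname{Hilb}(z,t)=\frac1{1-zt^{|\gamma|}}+\sum_{i=1}^m\frac{zt^{|y_i|}}{(1-zt^{|a_i|})(1-zt^{|b_i|})},$$
where $z$ records $q$. In particular $\operatorname{Hilb}(z,1)=(1+(m-1)z)/(1-z)^2$. So $T$ has multiplicity $m$ and embedding dimension $m+1$ at $\mathfrak m_T$.

By Sally's theorem, $\operatorname{gr}T$ is Cohen–Macaulay. Modulo two general linear forms, it is a polynomial ring modulo the square of its maximal ideal. That square has a linear resolution. Hence, for $i\ge1$, the group $\operatorname{Tor}^S_i(\operatorname{gr}T,k)$ lies in $z$-degree $i+1$.

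Filter the Koszul complex of $T$ so that the $q$th step of its $i$th term is $\bigwedge^iV\otimes\mathfrak m_T^{q-i}$. The filtration is finite in each $t$-degree, and the associated graded complex is the Koszul complex of $\operatorname{gr}T$. The homology of the latter lies in the positions $(i,q)=(0,0)$ and $(i,i+1)$.

All later differentials in the spectral sequence lower $i$ by one and raise $q$, so they vanish. Thus $T$ and $\operatorname{gr}T$ have the same $\beta_{i,j}$, and
$$\operatorname{Hilb}(z,t)\prod_{y\in Y}(1-zt^{|y|})=1+\sum_{i\ge1,\,j}(-1)^i\beta_{i,j}(T)\,z^{i+1}t^j.$$
Setting $z=-s$ gives $\Phi_T=\operatorname{Hilb}(-s,t)$. ∎

Our functions $\lambda$ will be linear between consecutive vectors of a chain spanning a convex cone. Such a function is concave, and hence superadditive, provided that
$$\lambda(v')+\lambda(v'')\le m\lambda(v)\quad\text{for all consecutive }v',v,v''\text{, where }v'+v''=mv. \tag{3}$$

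For example, a cone $\sigma$ as in Section 1 has the decomposition
$$\sigma\cap\mathbb Z^2=\mathbb Nv_0\sqcup\Pi_1\sqcup\dots\sqcup\Pi_l,\qquad\Pi_i=v_i+\langle v_{i-1},v_i\rangle. \tag{4}$$
Take $\lambda(v_i)=1$ for all $i$. Then (2) gives (3). The ring $T=k[\sigma\cap\mathbb Z^2]$ is normal of dimension two, hence Cohen–Macaulay. Lemma 2 yields
$$w_T=t^{d_0}+w_\sigma,\qquad\Phi_T=\frac1{[d_0]}-\Theta_\sigma. \tag{5}$$

## 3. The local algebras

Fix a rational $\alpha\in[0,1)$, and let $\Sigma=\{(d,j)\in\mathbb Z^2:j\le\alpha d\}$. Let $\gamma\in\Sigma$ have degree $\nu\in\{1,2\}$. Define $C=C(\alpha,\gamma)$ to have basis
$$1\quad\text{and}\quad\chi^v\ \text{ for }v\in\Sigma\setminus(\gamma+\Sigma),\ |v|\ge2.$$
The product is $\chi^v\chi^{v'}=\chi^{v+v'}$, read as zero if $v+v'\in\gamma+\Sigma$. Put
$$\psi_C=\frac{1-\Phi_C}{[\nu]},\qquad\kappa=\frac{st^2+st^3}{[2]}.$$

**Proposition 3.** *If $\gamma$ lies on the line $j=\alpha d$, then $C=k$. Moreover, with $h=\lceil1/\alpha\rceil$:*

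| | $\gamma$ | $\alpha$ | $w_C$ | $\psi_C$ |
|---|---|---|---|---|
| (a) | $(1,0)$ | any | $w_\alpha$ | $\Theta_\alpha$ |
| (b) | $(2,1)$ | $\alpha\ge\frac12$ | $w_\alpha-t^2$ | $\Theta_\alpha-\frac{st^2}{[1][2]}$ |
| (c) | $(2,0)$ | $\alpha>0$ | $w_\alpha+t^{h+1}$ | $\Theta_\alpha-\varepsilon_\alpha$ |
| (d) | $(1,-1)$ | $0<\alpha<\frac12$ | $t^2+t^3+w_\alpha+t^{h+1}$ | $\frac{\kappa}{[1]}+\Theta_\alpha-\varepsilon_\alpha$ |
| (e) | $(1,-1)$ | $\alpha\ge\frac12$ | $t^2+t^3+w_\alpha$ | $\frac\kappa{[1]}+\Theta_\alpha$ |
| (f) | $(\nu,-1)$ | $\alpha=0$ | $t^2+t^3$ | $\frac\kappa{[\nu]}$ |

*Proof.* If $\gamma$ is on the line, then $\gamma+\Sigma=\Sigma$ and $C=k$. This covers (a) with $\alpha=0$ and (b) with $\alpha=1/2$.

In (f), $C=k[\xi^2,\xi^3]$ with $\deg\xi=1$. It has a single relation, of degree $6$, so $\Phi_C=(1-st^3)/[2]=1-\kappa$.

In the remaining cases we write $C$ as a hyperplane section of a monoid algebra. Define $U\subset\mathbb Z^2$ by the following conditions:

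- in (a), $j\ge0$;
- in (b), $2j\ge d$;
- in (c), $j\ge0$, and $j\ge1$ if $d$ is odd;
- in (d) and (e), $d+j\in\{0,2,3,4,\dots\}$.

Each $U$ is a monoid with $\gamma+U=U$. Put $\Gamma=\Sigma\cap U$. The only elements of $\Gamma$ of degree $\le1$ are $0$ and, if $\nu=1$, the element $\gamma$.

A point of $\Sigma\setminus(\gamma+\Sigma)$ with $d\ge2$ satisfies $j>0$ in (a) and (c), $j>d/2$ in (b), and $j\ge0$ in (d) and (e). So it lies in $U$. Since
$$\Gamma\setminus(\gamma+\Gamma)=U\cap\big(\Sigma\setminus(\gamma+\Sigma)\big),$$
we obtain $C=T/\chi^\gamma$, where $T=k[\Gamma]$.

Let $v_0,\dots,v_l$ be the chain of the cone $0\le j\le\alpha d$. Translation by $\pm v_l$ preserves $\Sigma$ and $\gamma+\Sigma$, so $\chi^{v_l}$ is a nonzerodivisor on $C$. The two-dimensional domain $T$ is therefore Cohen–Macaulay. By Lemma 1(a),
$$w_C=w_T-t^\nu,\qquad\psi_C=\frac1{[\nu]}-\Phi_T.$$

Rows (a) and (b) now follow from (5). The chains are $v_0,\dots,v_l$ and $v_1,\dots,v_l$ respectively.

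In the other rows, (4) shows that $\Gamma$ is the disjoint union of $\mathbb N\gamma$, the sets $\Pi_2,\dots,\Pi_l$, and the following sets.

- **(c)** Here $\gamma=2v_0$. What remains is $\Pi_1=\{v_1,\,v_0+v_1\}+\langle2v_0,v_1\rangle$.
- **(d)** What remains is $\Pi_1$, split as in (c), together with $\{2v_0,\,3v_0\}+\langle\gamma,2v_0\rangle$.
- **(e)** Here $\gamma+v_1=3v_0$. The lattice points of the cone spanned by $\gamma$ and $v_1$ are $\{0,v_0,2v_0\}+\langle\gamma,v_1\rangle$, and $\Gamma$ omits exactly $v_0+\mathbb N\gamma$ from these. What remains is $\{v_1,\,2v_0,\,v_0+v_1\}+\langle\gamma,v_1\rangle$.

Define $\lambda$ piecewise linearly by $\lambda(\gamma)=1$ and $\lambda(v_i)=1$ for $i\ge1$, with $\lambda(v_0)=1/2$ in (c) and (d), and $\lambda(v_0)=2/3$ in (e).

Condition (3) holds at $v_1,\dots,v_{l-1}$ by (2). In (d) and (e) we also need it at $v_0$, where $\gamma+v_1=(h+1)v_0$. There it reads $2\le(h+1)\lambda(v_0)$. This holds in (d) because $h\ge3$, and it is an equality in (e).

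On each set $y+\langle a,b\rangle$ above, $\lambda$ is linear, with $\lambda(a)=\lambda(b)=1$ and $1\le\lambda(y)<2$. So Lemma 2 applies and gives the stated $w_C$.

The sets $\Pi_2,\dots,\Pi_l$ contribute $\Theta_\alpha-st^h/([1][h])$ to $\psi_C$. In (c), (d), (e) respectively, the remaining sets contribute
$$\frac{st^h+st^{h+1}}{[2][h]},\qquad\frac{st^h+st^{h+1}}{[2][h]}+\frac{st^2+st^3}{[1][2]},\qquad\frac{2st^2+st^3}{[1][2]}.$$
Adding gives the table. ∎

## 4. Splitting a hyperplane section

We allow sequences of divisors more general than $\lfloor d(K+B)\rfloor$, for use in Section 6.

**Lemma 4.** *Let $D_d$, $d\ge0$, be integral divisors on $X$ with $D_0=0$ and $D_d+D_{d'}\le D_{d+d'}$. Assume $H^1(X,D_d)=0$ for $d\ge1$. Let $R=\bigoplus H^0(X,D_d)$, let $0\ne x\in R_\nu$, and let $Z\subset X$ be finite. Assume one of the following:*

(i) *$\nu=1$, and $f/x$ is regular on $Z$ for every $f\in R_1$;*

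(ii) *$\nu=2$, $g=0$ and $R_1=0$.*

*For $d\ge\nu$ put $\mathcal Q_d=\mathcal O(D_d)/x\,\mathcal O(D_{d-\nu})$. Then $R/x$ is the fibre product of the rings*
$$C_P=k\oplus\bigoplus_{d\ge2}\mathcal Q_{d,P}\quad(P\in Z)\qquad\text{and}\qquad A^\circ=k\oplus(R/x)_1\oplus\bigoplus_{d\ge2}\bigoplus_{P\notin Z}\mathcal Q_{d,P}.$$
*In case (i), suppose that away from $Z$ we have $D_d=dD_1$ and $|D_1|$ has no base point. Then $A^\circ$ is $2$-bounded.*

*Proof.* For $d\ge\nu$, the sequence
$$0\to\mathcal O(D_{d-\nu})\xrightarrow{x}\mathcal O(D_d)\to\mathcal Q_d\to0$$
gives an injection $(R/x)_d\to\bigoplus_P\mathcal Q_{d,P}$. It is bijective for $d\ge2$, because then $H^1(D_{d-\nu})=0$. Under these maps, multiplication is computed separately at each point.

In case (i), the image of $(R/x)_1$ is zero at the points of $Z$. In case (ii), $(R/x)_1=0$. This proves the decomposition.

For the last claim, view $x$ as a section of $\mathcal O(D_1)$. If it has no zeros outside $Z$, then $A^\circ=k$. Otherwise choose $y\in R_1$ not vanishing at any of those zeros. Multiplication by $y$ is an isomorphism $\mathcal Q_{d,P}\to\mathcal Q_{d+1,P}$ for $P\notin Z$ and $d\ge1$. So $y$ is a nonzerodivisor on $A^\circ$, and $A^\circ/y$ vanishes in degrees $>2$. Apply Lemma 1(d). ∎

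In our applications the factors are finitely generated, so $R$ is too. The element $x$ has the least positive degree in the domain $R$. Lemma 1 therefore gives
$$w_R=t^\nu+w_{A^\circ}+\sum_{P\in Z}w_{C_P},\qquad\Phi_R=\frac{\Phi_{A^\circ}}{[\nu]}-\sum_{P\in Z}\psi_{C_P}. \tag{6}$$

### Proof of Theorem B

Take $D_d=\lfloor d(K+B)\rfloor=dL+\sum_P\lfloor\alpha_Pd\rfloor P$. At a point $P$, choose a local generator $\xi$ of $\mathcal O(L)$ and a uniformizer $\tau$. Put $\chi^{(d,j)}=\xi^d\tau^{-j}$. This is a local section of $\mathcal O(D_d)$ exactly when $j\le\alpha_Pd$.

If $x$ is a local unit times $\chi^\gamma$, then $x$ and $\chi^\gamma$ define the same quotients $\mathcal Q_{d,P}$. In that case
$$C_P\cong C(\alpha_P,\gamma).$$

**Part 1.** Here $2g-2+n\ge0$, so for $d\ge1$,
$$\deg D_d\ge d(2g-2+n)\ge2g-1. \tag{7}$$
Thus $H^1(D_d)=0$. Let $Z$ be the support of $B$.

If $n\ge2$, then $\deg L\ge2g$ and $|L|$ has no base point. Choose $x\in H^0(L)$ with no zero on $Z$. Every $C_P$ is then in row (a) of Proposition 3.

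If $n=1$ and $g\ge1$, then $H^0(K+P_0)=H^0(K)$, and $|K|$ has no base point. Choose a regular differential $x$ with no zero on $Z$. As a section of $\mathcal O(L)$, it has a simple zero at $P_0$. So $\gamma=(1,-1)$ there, and $C_{P_0}$ is in row (d), (e) or (f). The other $C_P$ are in row (a).

In both cases Lemma 4(i) applies, and $A^\circ$ is $2$-bounded. The lemma also applies to $R^\circ$, with the same $x$ and $Z$, and it gives the same $A^\circ$.

For $R^\circ$ all fractional parts are zero. So $R^\circ/x=A^\circ$ if $n\ge2$, and $R^\circ/x$ is the fibre product of $A^\circ$ and $k[\xi^2,\xi^3]$ if $n=1$. This proves the bounds for $R^\circ$. Subtracting (6) for $R^\circ$ from (6) for $R$ gives the formulas.

**Part 2.** Let $Q_1,\dots,Q_r$ be the points of the support other than $P_0$. We have $\deg L=-1$, so $R_1=0$. Also
$$\deg D_d\ge-d+2\lfloor d/2\rfloor\ge-1, \tag{8}$$
so $H^1(D_d)=0$.

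The divisor $2L+\sum Q_i\le D_2$ has degree $r-2\ge0$. Choose a section $x$ of it with $r-2$ simple zeros outside the support of $B$. Let $Z$ consist of these zeros and the support of $B$. Lemma 4(ii) applies, with $A^\circ=k$. The factors are as follows:

- each $Q_i$ gives row (b);
- each zero of $x$ gives row (f) with $\nu=2$;
- $P_0$ gives row (c) if $\alpha_0>0$, and gives $k$ if $\alpha_0=0$.

Substituting in (6) gives the formulas.

**Part 3.** Take $P_0=\infty$, $P_1=0$ and $K=-P_0-P_1$. Then $K+B=\alpha_0P_0-(1-\alpha_1)P_1$. A basis of $R_d$ is given by the $j$th powers of the coordinate with $(1-\alpha_1)d\le j\le\alpha_0d$. So $R=k[\sigma\cap\mathbb Z^2]$, and (5) applies when $\sigma$ is two-dimensional. ∎

**Example.** For $B=\frac43P$ on an elliptic curve, $R^\circ$ has generators in degrees $1,2,3$ and one relation in degree $6$. Theorem B gives generators of $R$ in degrees $1,2,3,3,4$, and
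$$\Phi_R=\frac{1-st^3}{[1][2]}-\frac{st^3+st^4}{[2][3]}.$$
Expanding $\Lambda_R\Phi_R$ shows that the relations have degrees $4,5,6,6,7,8$. The two remaining modules of the resolution have generators in degrees $7,8,8,9,9,10,10,11$ and $11,12,13$.

## 5. Proof of Theorem A

### Parts 1, 2 and 4

In case 3 of Theorem B, the curve is not exceptional. The claims are clear if $\deg(K+B)\le0$. Otherwise (2) shows that the sequence $d_i$ is convex, so $\max_i d_i=\max(d_0,d_l)=e$. Thus $R$ has a generator of degree $e$, and it is $e$-bounded by Lemma 1(c).

Now consider cases 1 and 2 of Theorem B. Every $w_{\alpha_P}$ has degree at most $e$, and every $\Theta_{\alpha_P}$ lies in $\mathcal P_e$. The term $w_{R^\circ}$, or its replacement, has degree at most $3$. The term $\Phi_{R^\circ}$, or its replacement, lies in $\mathcal P_3$. If $n\ge2$, we may replace $3$ by $2$ in these statements, and $\eta=0$.

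Suppose $\eta=1$. Then $P_0$ is the only wild point and $\Delta=0$. We have $\varepsilon_{\alpha_0}\in\mathcal P_{h+1}$. Also $h\le e$, with equality exactly when $\alpha_0=1/e$.

So the curve is exceptional exactly when $\eta=1$ and $h+1>\max(3,e)$. Lemma 1(c) now gives all the boundedness claims. The claims about generators of degrees $e$ and $e+1$ are read off from $w_R$.

For the extremal Betti numbers, use the ring homomorphism $\mathcal P_M\to\mathbb Z[[u]]$ that sends $s^it^j$ to $u^i$ if $j=Mi$, and to $0$ otherwise.

In the exceptional case, take $M=e+1\ge4$. Then $\Lambda_R\mapsto1+u$ and $\Phi_R\mapsto1-u$. Hence $\Lambda_R\Phi_R\mapsto1-u^2$, and $\beta_{1,2e+2}=1$.

In part 4, take $M=e\ge3$. Then
$$\Lambda_R\Phi_R\ \longmapsto\ (1+u)^\mu\Big(1-\frac{\mu u}{1+u}\Big)=1-\sum_{i\ge1}i\binom\mu{i+1}u^{i+1}.$$

### Part 3

Let $G$ be the stabilizer of a wild point. By [Se, Ch. IV], $G=G_1\rtimes\langle\rho\rangle$, where $q=|G_1|>1$ is a power of $p$ and $\rho$ has order $m$ prime to $p$. Put $W=\sum_{j\ge1}(|G_j|-1)\ge q-1$, so that
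$$c_P=1+\frac{W-1}{mq}.$$

We first show that $m$ divides $W$. Choose $z$ so that $\rho$ multiplies it by a primitive $m$th root of unity. Then $\tau\in k[[z^m]]$, and hence $z\,d\tau/dz\in k[[z^m]]$. This series has order $mq+W$, so $m\mid W$.

Suppose now that $c_P=1+1/e$ with $e\ge3$. Then $(W-1)e=mq$. Since $W-1$ is prime to $m$, it is a positive divisor of $q$.

*Case $W-1<q$.* Then $q-2\le W-1\le q/p$, so $(q,W)$ is $(2,2)$, $(3,2)$ or $(4,3)$. Using $m\mid W$ and $p\nmid m$, we get respectively $e=2$, $e\in\{3,6\}$ and $e\in\{2,6\}$. So $(p,e)$ is $(3,3)$, $(3,6)$ or $(2,6)$.

*Case $W-1=q$.* Then $e=m$ and $\sum_{j\ge2}(|G_j|-1)=2$. Hence $|G_2|=p\in\{2,3\}$. For the subgroup $G_2\rtimes\langle\rho\rangle$, the quantity corresponding to $W$ is $(p-1)+2$. The divisibility above, applied to this subgroup, gives $m\mid p+1$. So $(p,e)$ is $(2,3)$ or $(3,4)$.

All five pairs occur at the point at infinity of a $G$-curve $Y$ with $Y/G\cong\mathbb P^1$.

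- On $Y=\mathbb P^1$, take the translations by $\mathbb F_3$, the affine group of $\mathbb F_3$, or the affine group of $\mathbb F_4$. Here $G_2=1$, and $c_P$ is $4/3$, $7/6$, $7/6$ respectively.
- For $(p,b)=(2,3)$ or $(3,2)$, take $Y: v^p-v=u^b$. Let $G$ be generated by $v\mapsto v+1$ and the maps $(u,v)\mapsto(\zeta u,\zeta^bv)$ with $\zeta^{p+1}=1$. Then $|G|=p(p+1)$ and the ramification jump is $b$. So $W=b(p-1)=p+1$ and $c_P=1+1/(p+1)$.

To place such a point at any $P\in X$, let $0\in Y/G$ be the image of the point at infinity. A uniformizer at $P$ gives an étale map $X'\to Y/G$ from a neighbourhood $X'$ of $P$, with $P\mapsto0$. Shrink $X'$ so that the image of $X'\setminus P$ avoids the branch locus. Then glue $X'\times_{Y/G}[Y/G]$ to $X\setminus P$.

If $g\ge1$, the resulting stacky curve is exceptional. If $g=0$, add two tame points, of order $3$ when $p=2$ and of order $2$ when $p=3$. ∎

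## 6. Modular forms of arbitrary level

Kobin and Zureick-Brown state bounds for the ring of modular forms on $\Gamma_0(N)$ over $\mathbb Z[1/N]$ [KZB, Theorem 1.2], and expect a similar statement for other modular curves. We prove one for all congruence level structures.

Let $H\le\mathrm{GL}_2(\mathbb Z/N)$. We may assume $-1\in H$, since this does not change the forms of even weight. Let $\mathcal M_H$ be the compactified moduli stack of [DR], viewed over $\mathfrak o=\mathbb Z[1/N,\zeta_N]^{\det H}$. For an $\mathfrak o$-algebra $A$, put
$$\mathbf M(A)=\bigoplus_{d\ge0}H^0(\mathcal M_{H,A},\omega^{2d}).$$
Degree $d$ corresponds to weight $2d$.

Call a geometric point of $\mathcal M_H$ *maximal* if it lies over the supersingular elliptic curve $E$ in characteristic $2$ or $3$, and its automorphism group is all of $\operatorname{Aut}(E)$.

**Theorem C.** *Let $A$ be $\mathfrak o$ or a field over $\mathfrak o$. Then $\mathbf M(A)$ is generated over $A$ in weights $2,4,6,12$, with relations in weights $\le24$. A generator of weight $12$ is needed if and only if $\mathcal M_{H,A}$ has a maximal point. If it has none, there is a presentation with generators in weights $\le6$ and relations in weights $\le12$.*

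For $\Gamma_0(N)$ with $N>1$ there are no maximal points [KZB, Theorem 1.3]. The case $A=\mathfrak o$ needs its own argument, because $\mathbf M(\mathfrak o)\otimes k\to\mathbf M(k)$ need not be surjective in characteristics $2$ and $3$.

*Proof.* We use the following facts from [DR, Chapters IV and VI].

- The stack $\mathcal M_H$ and its coarse space $X$ are smooth and proper over $\mathfrak o$, with geometrically connected fibres.
- The map to level one is representable and finite, and it is étale away from the cusps.
- The cusp divisor $\Delta$ is nonempty and étale over $\mathfrak o$, and $\omega^2\cong\Omega(\Delta)$.

Let $\mathcal X$ be the rigidification of $\mathcal M_H$ by $\pm1$. Then $\mathbf M(A)$ is the log canonical ring of $(\mathcal X_A,\Delta)$. The map $\pi:\mathcal X\to X$ is an isomorphism away from $j=0,1728$.

At level one, the wild stabilizers are $S_3$ in characteristic $3$ and $A_4$ in characteristic $2$, both with $G_2=1$ [KZB, §4.1]. The stabilizer of a stacky point at level $H$ is a subgroup of the stabilizer at level one, acting on the same complete local ring. Hence on every geometric fibre
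$$c_P\in\{\tfrac12,\ \tfrac23,\ 1,\ \tfrac43,\ \tfrac32,\ \tfrac76\}, \tag{9}$$
and $c_P=7/6$ exactly at the maximal points.

**Fields.** We may assume $A=k$ is algebraically closed. If $n=1$, then $P_0$ is a cusp and $\alpha_0=0$. So $\eta=0$ always. Case 3 of Theorem B does not occur, since $\deg\omega>0$.

For the values in (9), $w_{\alpha_P}$ is respectively
$$t^2,\quad t^2+t^3,\quad0,\quad t^3,\quad t^2,\quad t^6.$$
Theorem B and Lemma 1(c) give the result.

**The reduction of $\mathbf M(\mathfrak o)$.** Let $E_2,E_3\subset X$ be the closures of the elliptic points of orders $2$ and $3$ on the generic fibre. The ramification divisor of $\pi$ equals $\pi^*(\frac12E_2+\frac23E_3)$, since both divisors are horizontal and they agree on the generic fibre. Checking regularity in codimension one gives
$$\mathbf M(\mathfrak o)_d=H^0(X,D_d),\qquad D_d=d(K_{X/\mathfrak o}+\Delta)+\lfloor d/2\rfloor E_2+\lfloor2d/3\rfloor E_3.$$

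By (7) and (8) on the generic fibre, $D_d$ has fibre degree at least $2g-1$ for $d\ge1$. Fix a geometric point $\mathfrak o\to k$. Cohomology and base change gives
$$R':=\mathbf M(\mathfrak o)\otimes k=\bigoplus_dH^0(X_k,D_d).$$

The coarse space of $\mathcal X_k$ is finite and birational over the smooth curve $X_k$, so it equals $X_k$. Suppose that $P\in X_k$ has multiplicities $a$ and $b$ in the fibres of $E_2$ and $E_3$. Restricting the ramification divisor gives $c_P=a/2+2b/3$. By (9), either $ab=0$, or $(a,b)=(1,1)$. The latter happens exactly when $P$ is maximal.

**Splitting $R'$.** If $(g,\deg\Delta)\ne(0,1)$, choose $x\in R'_1$ as in the proof of Theorem B(1), taking $Z$ to be the support of $\Delta+E_2+E_3$. Otherwise $R'_1=0$ and $\deg D_2\ge0$. In that case choose $x\in R'_2$ with simple zeros away from this support, and add those zeros to $Z$.

By Lemma 4, $R'/x$ is the fibre product of a $2$-bounded algebra, some copies of $k[\xi^2,\xi^3]$, and one algebra $C_P$ for each point of $E_2+E_3$ on $X_k$. Put $f(d)=a\lfloor d/2\rfloor+b\lfloor2d/3\rfloor$ for $d\in\mathbb Z$, and let $\nu=\deg x$. Then $C_P$ has basis $1$ and
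$$\chi^{(d,j)}\quad\text{with}\quad d\ge1,\quad f(d-\nu)+f(\nu)<j\le f(d). \tag{10}$$
We may include $d=1$ here, because the inequalities then have no solution.

Let $m$ be $2$, $3$ or $6$ according as $b=0$, $a=0$ or $(a,b)=(1,1)$. Then
$$f(d+m)=f(d)+f(m)\ \text{ for all }d,\qquad f(d)+f(m-d)<f(m)\ \text{ for }0<d<m.$$
If $m=\nu=2$, then $C_P=k$. Otherwise $y=\chi^{(m,f(m))}$ is a minimal generator of $C_P$. For every $d\ge1$, multiplication by $y$ maps the basis (10) in degree $d$ bijectively onto the basis in degree $d+m$. So $C_P$ is $m$-bounded by Lemma 1(d).

When $m=6$, the values $f(1),\dots,f(6)$ are $0,2,3,4,5,7$. For $\nu=2$, there are no basis elements in degrees $4$ and $5$. For $\nu=1$, the only ones are $(\chi^{(2,2)})^2$ and $\chi^{(2,2)}\chi^{(3,3)}$.

Therefore $R'$ is $6$-bounded and has no minimal generator of degree $4$ or $5$. It has one of degree $6$ if the fibre contains a maximal point. Otherwise it is $3$-bounded.

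**Return to $\mathfrak o$.** A finitely generated $\mathfrak o$-module vanishes if and only if all its geometric fibres do. Apply this to each graded piece of $\mathbf M(\mathfrak o)_+/\mathbf M(\mathfrak o)_+^2$. This proves the claims about generators.

Write $\mathbf M(\mathfrak o)=S/I$, where $S$ is a polynomial ring over $\mathfrak o$ on such generators. Since $\mathbf M(\mathfrak o)$ is flat over $\mathfrak o$, the module $I\otimes k$ is the kernel of $S\otimes k\to R'$.

This kernel is generated by the minimal relations of $R'$, together with one relation in the degree of each redundant variable. So it is generated in degrees $\le12$, and in degrees $\le6$ if $\mathcal M_H$ has no maximal point. The same vanishing criterion, applied to the graded pieces of $I/S_+I$, completes the proof. ∎
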